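\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cN{{\mathcal N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof of an exact result for\\ generalized Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a complete multipartite graph. Gerbner and Palmer proved that if $k$ is large enough, then for large $n$ no $n$-vertex $K_k$-free graph has more copies of $H$ than the Tur\'an graph $T_{k-1}(n)$. We give a short proof that relies on no earlier theorem. It consists of Zykov's proof of Tur\'an's theorem and one averaging lemma. The proof works for every graph $H$, every $k>15|V(H)|^4$ and every $n$.
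\end{abstract}

\section{Introduction}

A graph is {\it $F$-free} if none of its subgraphs is isomorphic to $F$. The {\it Tur\'an graph} $T_{k-1}(n)$ is the complete $(k-1)$-partite graph on $n$ vertices whose class sizes differ by at most one. By Tur\'an's theorem \cite{turan}, it has the most edges among the $K_k$-free graphs on $n$ vertices.

One may count other subgraphs in place of edges. Write $\cN(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\ex(n,H,F)$ for the largest value of $\cN(H,G)$ over the $F$-free graphs $G$ on $n$ vertices. The systematic study of this function goes back to Alon and Shikhelman \cite{alonsik}. We use the terminology of Gerbner and Palmer \cite{GP}.

\begin{defn}
A $K_k$-free graph $H$ is {\it $k$-Tur\'an-good} if $\ex(n,H,K_k)=\cN(H,T_{k-1}(n))$ for all sufficiently large $n$.
\end{defn}

Zykov \cite{zykov} showed that every clique on fewer than $k$ vertices is $k$-Tur\'an-good. His method, {\it symmetrization}, replaces one vertex by a copy of another. Gy\H ori, Pach and Simonovits \cite{gypl} showed that when $H$ is complete multipartite, $\ex(n,H,K_k)$ is attained by a complete $(k-1)$-partite graph, which need not be balanced. Combining this with a case analysis of the class sizes, Gerbner and Palmer obtained the theorem that is the subject of this note.

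\begin{theorem}[Gerbner and Palmer \cite{GP}]\label{multi}
If $H$ is a complete multipartite graph, then there is a $k_0$ such that $H$ is $k$-Tur\'an-good for all $k\ge k_0$.
\end{theorem}

They conjectured that the same is true of every graph $H$. Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{mnnrw} proved this for $k>300|V(H)|^9$. The condition has since been relaxed to $k>168|E(H)|$ by Wang, Kang and Zhao \cite{wkz}, to $k>4|V(H)|^3+11|V(H)|^2$ by Yang \cite{yang}, and to $k>C|V(H)|$, for an absolute constant $C$, by Zhao, Kang and Wang \cite{zkw}. All four proofs use a stability theorem of F\"uredi \cite{furedi} to pass to a $(k-1)$-partite subgraph. They then weigh the copies of $H$ lost in this step against those gained by adding the missing edges and by balancing the classes.

We show that symmetrization alone is enough.

\begin{theorem}\label{main}
Let $H$ be a graph with $h$ vertices and at least one edge, and let $n\ge k>15h^4$. Then $T_{k-1}(n)$ is the only $n$-vertex $K_k$-free graph with $\ex(n,H,K_k)$ copies of $H$.
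\end{theorem}

If $H$ has no edges or $n<k$, then $T_{k-1}(n)$ is trivially extremal. Thus Theorem~\ref{main} contains Theorem~\ref{multi}, with $k_0=15h^4+1$, as well as its extension to all graphs. Our bound on $k$ is weaker than those of \cite{wkz,yang,zkw}; the gain is in the proof.

The idea is to average over several symmetrizations of two or three vertices, chosen so that each vertex is copied equally often. The copies of $H$ through at most one of these vertices then cancel exactly. If the minimum degree is large, the remaining copies are governed by the number of edges among these vertices. So the average moves in the same direction for $H$ as it does for $K_2$, and we can argue as if we were counting edges.

Some ingredients are borrowed. The three graphs in Step~2 below are those of Zykov's proof of Tur\'an's theorem, as presented in \cite{book}. The minimum degree bound in Step~1 follows \cite{mnnrw}; see also \cite{wkz,yang}. Second differences, which appear in Step~3, were used to estimate the effect of balancing in \cite{wkz}. What we add is Lemma~\ref{average}, which replaces both F\"uredi's theorem and the balancing estimates.

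\smallskip

Section~\ref{cliq} contains the whole proof, and Section~\ref{rema} has some closing comments.

\section{Forbidding cliques}\label{cliq}

Fix $H$, $h$, $k$ and $n$ as in Theorem~\ref{main}. Put $r=k-1\ge 15h^4$ and $m=e(H)$, where $e(\cdot)$ is the number of edges. An {\it embedding} into an $n$-vertex graph $G$ is an injection $V(H)\to V(G)$ that takes edges to edges. Let $f(G)$ be the number of embeddings. As $f(G)=|\mathrm{Aut}(H)|\,\cN(H,G)$, it suffices to maximize $f$. Deleting the isolated vertices of $H$ divides $f(G)$ by a positive number independent of $G$, so we may assume that there are none. Then $h/2\le m<h^2/2$.

Put $D=3mn/r$, and call $G$ {\it dense} if its minimum degree is at least $n-D$.

Given $W\subseteq V(G)$ and a map $\sigma\colon W\to W$, let $G^\sigma$ be the graph obtained by turning each $w\in W$ into a copy of $\sigma(w)$. Formally, we extend $\sigma$ by the identity outside $W$, and join $x$ and $y$ in $G^\sigma$ exactly when $\sigma(x)\sigma(y)\in E(G)$. Since $\sigma$ takes cliques of $G^\sigma$ to cliques of $G$ of the same size, $G^\sigma$ is $K_k$-free whenever $G$ is.

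\begin{lemma}\label{average}
Let $G$ be dense and let $W$ be a set of $t\in\{2,3\}$ vertices. Let $\sigma_1,\dots,\sigma_t\colon W\to W$ be maps that together take each value in $W$ exactly $t$ times. If
\[
\Delta:=\sum_{i=1}^t e(G^{\sigma_i}[W])-t\,e(G[W])
\]
is non-zero, then $\sum_{i=1}^t f(G^{\sigma_i})-tf(G)$ is non-zero and has the same sign as $\Delta$.
\end{lemma}

\begin{proof}
Call a sequence of $h-2$ vertices {\it good} if its terms are adjacent in $G$ to each other and to every vertex of $W$. In particular, its terms are distinct and lie outside $W$. Let $Q$ be the number of good sequences. If we build one term by term, each new term has to be adjacent to at most $h$ given vertices, and each of these rules out at most $D$ choices. Hence
\[
Q\ge (n-hD)^{h-2}\ge(1-\epsilon)n^{h-2},\qquad\text{where}\quad
\epsilon=\frac{h^2D}{n}\le\frac{m}{5h^2}<\frac1{10}.
\]

For any $\sigma\colon W\to W$, we sort the embeddings into $G^\sigma$ by how their images meet $W$. The number that avoid $W$ does not depend on $\sigma$. The number that meet $W$ exactly in the vertex $w$ is $L(\sigma(w))$, where $L(z)$ is the number of embeddings into $G$ that meet $W$ exactly in $z$.

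Every other embedding can be described by a pair $\{p,q\}\subseteq W$, the preimages $x,y$ of $p,q$, and the sequence of images of the other $h-2$ vertices of $H$, listed in a fixed order. Distinct descriptions with good sequences give distinct injections, and such an injection is an embedding unless $xy\in E(H)$ and $pq\notin E(G^\sigma)$. So a pair $\{p,q\}$ yields $h(h-1)Q$ of these embeddings if it is an edge of $G^\sigma$, and $2mQ$ fewer if it is not. The number of descriptions whose sequence is not good is at most
\[
3h^2(n^{h-2}-Q)\le 3h^2\epsilon n^{h-2}\le\tfrac35 mn^{h-2}<\tfrac23 mQ.
\]
Altogether, for some $C$ independent of $\sigma$,
\begin{equation}\label{expand}
f(G^\sigma)=C+\sum_{w\in W}L(\sigma(w))+2mQ\,e(G^\sigma[W])+\theta(\sigma),
\qquad 0\le\theta(\sigma)<\tfrac23 mQ.
\end{equation}

Sum \eqref{expand} over $\sigma_1,\dots,\sigma_t$ and subtract $t$ times \eqref{expand} for the identity map. The terms $C$ and $L$ cancel. What remains is $2mQ\Delta$ plus an error of absolute value less than $t\cdot\frac23mQ\le 2mQ$. As $\Delta$ is a non-zero integer, the lemma follows.
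\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ maximize $f$ among the $K_k$-free graphs on $n$ vertices.

\smallskip
{\bf Step 1:} $G$ is dense.

\smallskip
Let $N=(n-2)!/(n-h)!$ be the number of injections $V(H)\to V(G)$ with prescribed distinct values at two given vertices. Each vertex of $T_r(n)$ is non-adjacent to at most $(n-1)/r$ other vertices. So each edge of $H$ is taken to a non-edge of $T_r(n)$ by at most a $1/r$ fraction of all injections, and
\[
f(G)\ge f(T_r(n))\ge (1-m/r)\,n(n-1)N.
\]
Therefore some vertex $v$ is used by at least $h(1-m/r)(n-1)N$ embeddings. On the other hand, a vertex $u$ of degree $d(u)$ is used by at most $h\,d(u)N$ embeddings, because its preimage has a neighbor in $H$.

If $u\ne v$, turn $u$ into a copy of $v$. This keeps all embeddings that avoid $u$, and each embedding that uses $v$ but not $u$ gives one that uses $u$ in place of $v$. At most $h(h-1)N$ embeddings use both vertices, so the maximality of $G$ gives
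\[
h\,d(u)N\ge h(1-m/r)(n-1)N-h(h-1)N.
\]
This clearly holds for $u=v$ as well. Since $h\le 2m\le 2mn/r$, we get $d(u)\ge n-mn/r-h\ge n-D$.

\smallskip
{\bf Step 2:} $G$ is complete multipartite.

\smallskip
Otherwise non-adjacency is not transitive, so there are three vertices $u,v,w$ that span only the edge $vw$. Consider the maps that send $(u,v,w)$ to
\[
(u,u,u),\qquad (v,v,w),\qquad (w,v,w).
\]
Each vertex occurs three times as a value, and $\Delta=0+2+2-3=1$. By Lemma~\ref{average}, one of the three resulting $K_k$-free graphs has more embeddings than $G$, a contradiction.

\smallskip
{\bf Step 3:} $G$ is $T_r(n)$.

\smallskip
As $G$ is $K_k$-free, we can regard it as having exactly $r$ classes, some possibly empty. Suppose that two of them have sizes $a$ and $b$ with $a\ge b+2$. For $b\le s\le a$, let $G_s$ be the complete $r$-partite graph in which these two sizes are changed to $s$ and $a+b-s$. No class of $G_s$ is larger than the largest class of $G$, so $G_s$ is dense.

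For $b<s<a$, take a vertex $u$ from one of these two classes of $G_s$ and a vertex $v$ from the other. The maps that send $(u,v)$ to $(u,u)$ and to $(v,v)$ turn $G_s$ into $G_{s+1}$ and $G_{s-1}$, and $\Delta=0+0-2$. By Lemma~\ref{average},
\[
f(G_{s-1})+f(G_{s+1})<2f(G_s).
\]
Thus $f(G_s)$ is a strictly concave function of $s$. It equals $f(G)$ at both $s=b$ and $s=a$, so $f(G_{a-1})>f(G)$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{rema}

Some lower bound on $k$ is needed in Theorem~\ref{main}, since $T_{k-1}(n)$ contains no $K_h$ unless $k>h$. The linear bound of \cite{zkw} therefore has the best possible order in $h$. Our argument says nothing about small $k$ or about forbidden graphs other than cliques, which are the subject of the remaining results of \cite{GP}.

We have kept the estimates crude for the sake of brevity. For instance, a good sequence is required to form a clique even when $H$ has few edges. The proof in \cite{zkw} uses the cluster expansion, and it would be interesting to know whether this can be avoided.

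\begin{question}
Can the averaging argument of Lemma~\ref{average} be refined to give an elementary proof that every graph $H$ is $k$-Tur\'an-good for $k>C|V(H)|$?
\end{question}

\end{document}
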